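\documentclass[a4paper,aps,pra,twocolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,bbm,braket}
\usepackage[colorlinks]{hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem*{skoda}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}

\begin{document}
\title{Entanglement in the symmetric subspace:\\ one bipartition controls the rank at every precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A symmetric state of $N$ qudits becomes bipartite when the parties are split into two halves. We prove that any fidelity reached by its $r$ leading Schmidt terms can be approached by superpositions of $C_d\,r$ symmetric product states. The constant $C_d$ depends only on the local dimension $d$, and not on $N$, $r$, or the fidelity. In particular, the Schmidt rank determines the symmetric border rank up to a factor depending only on $d$. This extends a relation known for qubits at zero error to all local dimensions, all errors, and mixed states. Finally, we determine the approximate coherent state rank of every pure bosonic state, up to a factor depending only on the number of modes.
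\end{abstract}

\maketitle

\section{Introduction}
For two parties, the Schmidt decomposition tells us how many product states must be superposed to reproduce a pure state with a given fidelity. For many parties no such tool is available. Permutation symmetry offers some help, since a symmetric state can be read as a bipartite state of two smaller symmetric systems~\cite{stockton,toth}. Marconi and Imai~\cite{MI} recently used this mapping to study symmetric states of an even number $N$ of qubits. Their work raises the question of how much of the multipartite entanglement the single bipartition sees.

One test case is the \textit{symmetric border rank}, the number of symmetric product states needed to approximate a state arbitrarily well. For qubits it equals the Schmidt rank of the mapped state~\cite{MI}, by Sylvester's theorem on binary forms~\cite{comas}. For local dimension $d\geq3$ the Schmidt rank is the classical catalecticant lower bound~\cite{IK}, and equality fails. It is recovered in special ranges, for instance when the Schmidt rank $r$ obeys $N\geq2r$ and either $d\leq4$ or $r\leq10$~\cite{BB}. We know of no earlier upper bound that is linear in $r$ and uniform in $N$.

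A second test case is approximation with a finite error, whose simplest instance is the \textit{geometric measure of entanglement}~\cite{wei,hubener}. Here Ref.~\cite{MI} obtains only lower bounds, even for qubits. The situation is similar for bosonic modes. Cottier and Chabaud~\cite{CC} bound the approximate coherent state rank of a single mode from below, using the singular values of a Hankel matrix. They ask how tight such bounds are, and whether the method extends to several modes.

Converse statements exist in neighboring settings. Translation-invariant matrix product states that are weakly entangled across every bipartition are superpositions of few product states, for large $N$ and small error~\cite{florido}. Infinite Hankel matrices have optimal low-rank approximations in operator norm that are again Hankel~\cite{AAK}. For finite positive Toeplitz matrices, the structure can be kept at the price of an additive error and a logarithmic overhead in rank~\cite{kapralov}. None of these results covers general symmetric states.

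In this paper, we prove a converse for all symmetric states, with a constant overhead in rank and no loss in fidelity. The proof combines Skoda's division theorem from complex analysis~\cite{skoda} with volume sampling from numerical linear algebra~\cite{DRVW,GS}.

After fixing the notation and the mapping, we bound the symmetric border rank in every local dimension [Result~\ref{res:border}]. We then give our main result, which holds at every precision [Result~\ref{res:main}], and show that some overhead in rank is necessary already for qubits [Result~\ref{res:necessary}]. We close with the bosonic case [Result~\ref{res:bosons}].

\section{Symmetric subspace}
Fix $d\geq2$ and $N\geq2$. We write $\cS_l\subset(\mathbb{C}^d)^{\otimes l}$ for the symmetric subspace of $l$ qudits, $\Pi_l$ for its projector, and $\Delta_l=\binom{l+d-1}{d-1}$ for its dimension. For a unit vector $\ket{x}\in\mathbb{C}^d$ we abbreviate $\ket{x^l}=\ket{x}^{\otimes l}$. These states resolve the projector~\cite{harrow},
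\begin{equation}\label{eq:resolution}
\Pi_l=\Delta_l\int\proj{x^l}\,dx,
\end{equation}
where $dx$ is the unitarily invariant probability measure. Moreover, for an integer $t\geq1$ and $l\geq\lfloor N/t\rfloor$,
\begin{equation}\label{eq:ratio}
\frac{\Delta_N}{\Delta_l}=\prod_{i=1}^{d-1}\frac{N+i}{l+i}\leq t^{d-1},
\end{equation}
because $N\leq tl+t-1$. This bound is the reason why our constants do not depend on $N$.

\section{Mapping}
Let $n=\lfloor N/2\rfloor$. A symmetric state is symmetric within each half of the parties, so there is an isometric inclusion
\begin{equation}
\cM:\cS_N\longrightarrow\cS_n\otimes\cS_{N-n}.
\end{equation}
For $d=2$ and even $N$ this is the mapping of Ref.~\cite{MI}. It acts on the Dicke state with $k$ excitations as
\begin{equation}\label{eq:dicke}
\cM\ket{D_N^k}=\sum_{i+j=k}\sqrt{\frac{\binom{n}{i}\binom{n}{j}}{\binom{N}{k}}}\,\ket{D_n^i}\ket{D_n^j}.
\end{equation}

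For any $\ket{\Psi}\in\cS_N$, normalized or not, let $\gamma_1\geq\gamma_2\geq\dots$ be the Schmidt coefficients of $\cM\ket{\Psi}$ and let ${\rm R}(\Psi)$ be its Schmidt rank. The weight discarded by keeping $r$ Schmidt terms is
\begin{equation}\label{eq:tail}
\tau_r(\Psi)=\sum_{i>r}\gamma_i^2=\min_P\braket{\Psi|(\one-P)\otimes\one|\Psi},
\end{equation}
where $P$ runs over the projectors on $\cS_n$ of rank at most $r$. By the Eckart--Young theorem, $\tau_r$ is also the squared distance to the vectors of Schmidt rank at most $r$. Computing it takes one singular value decomposition, of size polynomial in $N$.

\section{Rank of a tensor}
We start with zero error. The border rank ${\rm B}(\Psi)$ is the least $s$ such that $\ket{\Psi}$ is a limit of sums of $s$ product vectors. The symmetric border rank ${\rm SB}(\Psi)$ is defined in the same way, with all terms of the form $c\ket{x^N}$. A sum of $s$ product vectors has Schmidt rank at most $s$, and this survives limits. Hence ${\rm R}\leq{\rm B}\leq{\rm SB}$. Our first result closes the chain.

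\begin{result}\label{res:border}
For all $d$ and $N$, every $\ket{\Psi}\in\cS_N$ satisfies
\begin{equation}\label{eq:border}
{\rm R}(\Psi)\leq{\rm SB}(\Psi)\leq(2d+2)^d\,{\rm R}(\Psi).
\end{equation}
\end{result}

Appendix~\ref{ap:border} contains the proof, which rests on four lemmas collected in Appendix~\ref{ap:lemmas}. We add three comments. First, in algebraic terms, the border Waring rank of a form in $d$ variables is at most $(2d+2)^d$ times the rank of its middle catalecticant, whatever the degree.

Second, a factor exponential in $d$ is unavoidable, by the usual dimension count. The vectors with ${\rm SB}\leq s$ form a variety of dimension at most $ds$. A generic state therefore has ${\rm SB}\geq\Delta_N/d$, while ${\rm R}\leq\Delta_n$. The ratio of these two bounds tends to $2^{d-1}/d$ as $N\to\infty$.

Third, Eq.~(\ref{eq:border}) gives ${\rm SB}\leq(2d+2)^d\,{\rm B}$. Comon's conjecture, which says that imposing symmetry costs no rank, is false for the tensor rank~\cite{shitov,lovitz}. Its border version ${\rm SB}={\rm B}$ has been proved in special cases~\cite{BGL,MV}. We find that it always holds up to a factor independent of $N$.

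\section{Geometric measure}
We now allow a finite error. For $\ket{\Psi}\in\cS_N$ and an integer $s\geq1$, define
\begin{equation}
E_s(\Psi)=\inf_{c_j,\,x_j}\Big\|\ket{\Psi}-\sum_{j=1}^sc_j\ket{x_j^N}\Big\|^2 .
\end{equation}
For a normalized state, $1-E_s$ is the supremum of the fidelity with superpositions of $s$ symmetric product states. Thus $E_1$ is the geometric measure~\cite{hubener}, and ${\rm SB}$ is the least $s$ with $E_s=0$. In this notation, Ref.~\cite{MI} shows for qubits that $\tau_1\leq E_1$, and that $\tau_r$ and $E_r$ vanish together. Our main result compares the two sequences in full.

\begin{result}\label{res:main}
Let $C_d=2d\,(16d+16)^d$. For all $d$, $N$ and $r\geq1$, every $\ket{\Psi}\in\cS_N$ satisfies
\begin{equation}\label{eq:main}
E_{C_dr}(\Psi)\leq\tau_r(\Psi)\leq E_r(\Psi).
\end{equation}
\end{result}

The right inequality is the Eckart--Young theorem. The left one is proved in Appendix~\ref{ap:main}, along the following lines. We regard $\ket{\Psi}$ as a linear functional on polynomials of degree $N$. A small Schmidt tail means that this functional nearly vanishes on the multiples of all but a few polynomials of lower degree. Skoda's theorem turns this information into an operator inequality $\proj{\Psi}\leq c\,(\one+T)$, where $T$ is fully separable and has effective dimension $O(r)$. Sampling product states from $T$ then gives an approximation with error $c$. A direct argument yields
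\begin{equation}\label{eq:weak}
E_{2(2d+2)^dr}(\Psi)\leq2d\,\tau_r(\Psi),
\end{equation}
which for qubits reads $E_{72r}\leq4\tau_r$. A further step removes the factor $2d$.

Let us discuss the consequences. First, fix $\varepsilon\geq0$, and let ${\rm R}_\varepsilon$ and ${\rm SB}_\varepsilon$ be the least $r\geq1$ with $\tau_r\leq\varepsilon$ and $E_r\leq\varepsilon$, respectively. Then
\begin{equation}
{\rm R}_\varepsilon(\Psi)\leq{\rm SB}_\varepsilon(\Psi)\leq C_d\,{\rm R}_\varepsilon(\Psi),
\end{equation}
with the same $\varepsilon$ throughout and no factor $\log N$ or $\log(1/\varepsilon)$.

Second, suppose that $\ket{\Psi}$ lies within squared distance $\varepsilon$ of a sum of $r$ arbitrary product vectors, or of an open-boundary matrix product state of bond dimension $r$. Then $\tau_r\leq\varepsilon$, and so $E_{C_dr}\leq\varepsilon$. For symmetric states, this gives a conclusion of the type found in Ref.~\cite{florido} with no condition on the size, the error, or the canonical form.

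Third, Eq.~(\ref{eq:main}) holds for mixed states $\varrho$ on $\cS_N$, with $E_s$ and $\tau_r$ extended by the convex roof. Indeed, every vector in a decomposition $\varrho=\sum_ip_i\proj{\Psi_i}$ lies in $\cS_N$, so we may average Eq.~(\ref{eq:main}) and minimize over decompositions. Likewise, if the mapped state has Schmidt number $r$, then $\varrho$ is a mixture of states with ${\rm SB}\leq(2d+2)^dr$.

Finally, one might hope to keep the rank fixed and lose a constant factor in the error instead. This is most plausible for qubits, where $\tau_r$ and $E_r$ have the same zeros, but it fails even there.

\begin{result}\label{res:necessary}
For every $r\geq1$ there is a symmetric state of $N=4r$ qubits with $E_r(\Psi)>\sqrt{r}\,\tau_r(\Psi)$.
\end{result}

The state is a superposition of two Dicke states; see Appendix~\ref{ap:necessary}.

\section{Coherent state rank}
The same argument applies to a normalized state $\ket{\psi}$ of $m$ bosonic modes. For $\varepsilon>0$, its approximate coherent state rank $\kappa_\varepsilon(\psi)$ is the least number of coherent states that have a superposition of fidelity at least $1-\varepsilon$ with $\ket{\psi}$. It governs the cost of simulating linear optics by coherent state decompositions~\cite{marshall}. Lower bounds were obtained in Ref.~\cite{CC} and, for multimode Fock states, in Ref.~\cite{reardon}.

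The role of $\cM$ is now played by balanced beam splitters with vacuum in the second ports, $\ket{\alpha}\mapsto\ket{\alpha/\sqrt2}\ket{\alpha/\sqrt2}$ for $\alpha\in\mathbb{C}^m$. An exact superposition of $r$ distinct coherent states is known to acquire Schmidt rank $r$ in this way~\cite{vogel}. We define $\tau_r(\psi)$ and ${\rm R}_\varepsilon(\psi)$ from the Schmidt coefficients of the output state.

\begin{result}\label{res:bosons}
For every state $\ket{\psi}$ of $m$ modes and every $0<\varepsilon<1$,
\begin{equation}\label{eq:bosons}
{\rm R}_\varepsilon(\psi)\leq\kappa_\varepsilon(\psi)\leq C_{m+1}\,[{\rm R}_\varepsilon(\psi)+1].
\end{equation}
\end{result}

We prove this in Appendix~\ref{ap:bosons}. No energy bound is assumed. For one mode, the output has the coefficient matrix $2^{-(i+j)/2}\sqrt{(i+j)!/(i!\,j!)}\;\psi_{i+j}$ in the Fock basis. This is the Hankel matrix of Ref.~\cite{CC} with rescaled rows and columns. With this rescaling, the singular value method is therefore tight up to a constant, and it remains so for any fixed number of modes.

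As an illustration, take a squeezed vacuum with squeezing parameter $\xi>0$. Each output mode is Gaussian with symplectic eigenvalue $\cosh\xi$, in units where the vacuum has $1$. Hence $\tau_r=\tanh^{2r}(\xi/2)$, and $\kappa_\varepsilon$ equals $1+\ln(1/\varepsilon)/\ln\coth(\xi/2)$ up to universal constant factors.

\section{Conclusion}
For fixed local dimension, the Schmidt coefficients across one balanced bipartition determine, up to a constant factor, how many product states are needed to approximate a symmetric state. This holds for any number of parties and any precision, and it carries over to mixed states and bosonic modes.

Some questions remain. Our constants are large, so the upper bounds are informative only when $r$ is a small fraction of $\Delta_N$. They grow as $d^{O(d)}$, while the dimension count only forces $2^{d-1}/d$. We do not know whether $2^{O(d)}$ suffices. For qubits, Result~\ref{res:necessary} leaves room for a bound $E_r\leq{\rm poly}(r)\,\tau_r$, which we have not been able to prove.

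\onecolumngrid
\appendix

\section{Four lemmas}\label{ap:lemmas}
This appendix collects the tools used for Results~\ref{res:border} and~\ref{res:main}. We call an operator on $\cS_N$ \textit{separable} if it has the form $\int t(x)\proj{x^N}\,dx$ with an integrable function $t\geq0$. By Eq.~(\ref{eq:resolution}), every $X\geq0$ on $\cS_l$ obeys
\begin{equation}\label{eq:trace}
\tr X=\Delta_l\int\braket{x^l|X|x^l}dx .
\end{equation}
For $1\leq l<N$ and $Y\geq0$ on $\cS_l$, we define two operators on $\cS_N$,
\begin{equation}
\hat Y=\Pi_N(Y\otimes\one)\Pi_N,
\qquad
\check Y=\frac{\Delta_N^2}{\Delta_{N-l}}\int\braket{x^l|Y|x^l}\proj{x^N}\,dx .
\end{equation}
The second one is separable. By permutation invariance, the first one does not depend on which $l$ parties $Y$ acts on.

The first lemma is a reproducing kernel estimate of the kind used for Hankel forms on Fock space~\cite{JPR}.

\begin{lemma}\label{lem:lift}
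We have $\hat Y\leq\check Y$, with $\tr\hat Y=(\Delta_N/\Delta_l)\tr Y$ and $\tr\check Y=(\Delta_N/\Delta_{N-l})\tr\hat Y$.
\end{lemma}

\begin{proof}
The traces follow from Eq.~(\ref{eq:trace}). For the inequality, linearity allows us to take $Y=\proj{u}$. Let $\ket{\Phi}\in\cS_N$ and let $\ket{v}\in\cS_{N-l}$ be a unit vector. Equation~(\ref{eq:resolution}) and the Cauchy--Schwarz inequality give
\begin{equation}
|\braket{u\otimes v|\Phi}|^2
=\Delta_N^2\Big|\int\braket{u|x^l}\braket{v|x^{N-l}}\braket{x^N|\Phi}dx\Big|^2
\leq\frac{\Delta_N^2}{\Delta_{N-l}}\int|\braket{u|x^l}|^2\,|\braket{x^N|\Phi}|^2dx .
\end{equation}
The right side is $\braket{\Phi|\check Y|\Phi}$, and the maximum of the left side over $v$ is $\braket{\Phi|\hat Y|\Phi}$.
\end{proof}

The second lemma passes from the balanced bipartition to an unbalanced one.

\begin{lemma}\label{lem:cut}
Let $\ket{\Omega}\in\cS_N$ and $1\leq k\leq n$. There is a projector $Q$ on $\cS_k$ of rank at most $2^dr$ such that $\braket{\Omega|\one-\hat Q|\Omega}\leq2\tau_r(\Omega)$. If $\tau_r(\Omega)=0$, the rank can be taken to be at most $2^{d-1}r$.
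\end{lemma}

\begin{proof}
Let $P$ attain the minimum in Eq.~(\ref{eq:tail}) for $\Omega$. Put $l=N-k\geq n$ and $A_l=\Pi_l(P\otimes\one)\Pi_l$, an operator on $\cS_l$. Then $0\leq A_l\leq\one$, and $\tr A_l=(\Delta_l/\Delta_n)\tr P\leq2^{d-1}r$ by Eqs.~(\ref{eq:trace}) and~(\ref{eq:ratio}). Let $P'$ project onto the eigenvectors of $A_l$ with eigenvalue above $1/2$. Its rank is at most $2^dr$, and $\one-P'\leq2(\one-A_l)$. Since $\ket{\Omega}\in\cS_l\otimes\cS_k$,
\begin{equation}
\braket{\Omega|(\one-P')\otimes\one|\Omega}\leq2\braket{\Omega|(\one-A_l)\otimes\one|\Omega}=2\tau_r(\Omega).
\end{equation}
Across the bipartition $l|k$, the Schmidt terms beyond the first $2^dr$ therefore have total weight at most $2\tau_r(\Omega)$. We take for $Q$ the projector onto the leading Schmidt vectors on the side of $\cS_k$, at most $2^dr$ in number.

If $\tau_r(\Omega)=0$, the reduced state on $\cS_l$ is supported in the kernel of $\one-A_l$. This kernel has dimension at most $\tr A_l\leq2^{d-1}r$, which then bounds the Schmidt rank across $l|k$.
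\end{proof}

The third lemma uses the following theorem, where $dV$ is Lebesgue measure, $|g|^2=\sum_i|g_i|^2$ and $|h|^2=\sum_i|h_i|^2$.

\begin{skoda}[Skoda~\cite{skoda}, Th\'eor\`eme 1]
Let $U\subset\mathbb{C}^m$ be a pseudoconvex open set, $\chi$ a plurisubharmonic function on $U$, and $\beta>1$. Let $f,g_1,\dots,g_p$ be holomorphic on $U$, with $p>m$. If the integral on the right below is finite, there are holomorphic functions $h_1,\dots,h_p$ on $U$ such that
\begin{equation}\label{eq:skoda}
f=\sum_ig_ih_i,\qquad
\int_U|h|^2|g|^{-2\beta m}e^{-\chi}\,dV\leq\frac{\beta}{\beta-1}\int_U|f|^2|g|^{-2\beta m-2}e^{-\chi}\,dV .
\end{equation}
\end{skoda}

Given a projector $Q$ on $\cS_k$ and a regularization parameter $0<\eta<1$, we set
\begin{equation}\label{eq:Teta}
w(x)=1-\braket{x^k|Q|x^k},\qquad
w_\eta(x)=1-(1-\eta)\braket{x^k|Q|x^k},\qquad
T_\eta=\Delta_N\int\big(w_\eta^{-d-1}-1\big)\proj{x^N}\,dx .
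\end{equation}
Since $\eta\leq w_\eta\leq1$, the operator $T_\eta$ is separable. From $w\leq w_\eta$ and $1-w^{d+1}\leq(d+1)(1-w)$ we get two bounds that are uniform in $\eta$:
\begin{equation}\label{eq:wbounds}
\big(w_\eta^{-d-1}-1\big)\,w^{d+1}\leq1-w^{d+1},
\qquad
\Delta_N\int\big(1-w^{d+1}\big)\,dx\leq(d+1)\tr\hat Q .
\end{equation}

\begin{lemma}\label{lem:division}
Suppose that $k\geq1$ and $(d+1)k\leq N$. Then every $\ket{\Omega}\in\cS_N$ with $\|\Omega\|\leq1$ satisfies
\begin{equation}
\proj{\Omega}\leq d\,\big[\braket{\Omega|\one-\hat Q|\Omega}+\eta\big]\,(\one+T_\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=d-1$. To $\ket{\Phi}\in\cS_l$ we attach the polynomial $f_\Phi(z)=(\bra{0}+\sum_{a=1}^mz_a\bra{a})^{\otimes l}\ket{\Phi}$. This identifies $\cS_l$ with the polynomials of degree at most $l$ on $\mathbb{C}^m$, and symmetrized tensor products with products of polynomials. Put $\varphi=\ln(1+|z|^2)$ and $\bra{x}=e^{-\varphi/2}(\bra{0}+\sum_az_a\bra{a})$. In this chart,
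\begin{equation}\label{eq:chart}
|\braket{x^l|\Phi}|^2=|f_\Phi|^2e^{-l\varphi},\qquad dx=c_0\,e^{-d\varphi}\,dV,
\end{equation}
with a constant $c_0>0$.

Write $\one-(1-\eta)Q=\sum_{i=1}^{p}\proj{u_i}$ on $\cS_k$, with $p=\Delta_k>m$, and let $g_i=f_{u_i}$. Then $|g|^2=w_\eta e^{k\varphi}$. Given $\ket{\Phi}\in\cS_N$, we apply Skoda's theorem with
\begin{equation}
U=\mathbb{C}^m,\qquad f=f_\Phi,\qquad\beta=\frac{d}{d-1},\qquad\chi=[N+d-(d+1)k]\,\varphi .
\end{equation}
The function $\chi$ is a positive multiple of $\varphi$, hence plurisubharmonic. Since $\beta m=\beta/(\beta-1)=d$, we obtain entire functions $h_i$ with $f_\Phi=\sum_ig_ih_i$ and
\begin{equation}\label{eq:afterskoda}
\int|h|^2w_\eta^{-d}\,e^{-(N-k+d)\varphi}\,dV
\leq d\int|f_\Phi|^2w_\eta^{-d-1}e^{-(N+d)\varphi}\,dV
=\frac{d}{c_0\Delta_N}\braket{\Phi|\one+T_\eta|\Phi}<\infty .
\end{equation}
As $w_\eta\leq1$, we may drop the factor $w_\eta^{-d}$ on the left. Distinct monomials are orthogonal on spheres, and a monomial is square integrable against $e^{-(N-k+d)\varphi}$ only if its degree is at most $N-k$. Hence $h_i=f_{v_i}$ for some $\ket{v_i}\in\cS_{N-k}$. By Eqs.~(\ref{eq:resolution}), (\ref{eq:chart}) and~(\ref{eq:afterskoda}),
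\begin{equation}
\ket{\Phi}=\Pi_N\sum_i\ket{u_i}\ket{v_i},\qquad
\sum_i\|v_i\|^2\leq d\,\frac{\Delta_{N-k}}{\Delta_N}\braket{\Phi|\one+T_\eta|\Phi}\leq d\braket{\Phi|\one+T_\eta|\Phi}.
\end{equation}
Since $\Pi_N\ket{\Omega}=\ket{\Omega}$, the Cauchy--Schwarz inequality now gives
\begin{equation}
|\braket{\Omega|\Phi}|^2\leq\sum_i\big\|(\bra{u_i}\otimes\one)\ket{\Omega}\big\|^2\,\sum_i\|v_i\|^2
\leq d\braket{\Omega|\one-(1-\eta)\hat Q|\Omega}\braket{\Phi|\one+T_\eta|\Phi}.
\end{equation}
The claim follows because $\Phi$ is arbitrary and $\braket{\Omega|\hat Q|\Omega}\leq1$.
\end{proof}

The last lemma converts such an inequality into an approximation. It is a form of the known analysis of volume sampling~\cite{DRVW,GS}; see Refs.~\cite{BBC,DKM} for continuous and resolvent versions. We include the proof for completeness. For $T\geq0$ with eigenvalues $\lambda_i$, define the effective dimension $\delta(T)=\tr\min(T,\one)=\sum_i\min(\lambda_i,1)$. Splitting $\one=(\one-G)+G$ under the trace shows that
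\begin{equation}\label{eq:effdim}
\delta(T)\leq\tr(\one-G)+\tr(GT)\qquad\text{whenever }0\leq G\leq\one .
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $T$ be separable and let $s\geq\delta(T)$ be a positive integer. If $\proj{\Psi}\leq c\,(\one+T)$, then $E_s(\Psi)\leq c$.
\end{lemma}

\begin{proof}
The hypothesis is equivalent to $\braket{\Psi|(\one+T)^{-1}|\Psi}\leq c$. Write $T=\int\proj{x^N}\,d\nu(x)$. If $T$ has rank at most $s$, its range is spanned by at most $s$ of the vectors $\ket{x^N}$. The squared distance from $\ket{\Psi}$ to this range is at most $\braket{\Psi|(\one+T)^{-1}|\Psi}$, and we are done. So let the rank exceed $s$.

Denote by $\Gamma$ the Gram determinant of a list of vectors. Then $\Gamma(x_1^N,\dots,x_s^N,\Psi)$ equals $\Gamma(x_1^N,\dots,x_s^N)$ times the squared distance from $\ket{\Psi}$ to the span of the $\ket{x_j^N}$. Hence
\begin{equation}\label{eq:gram}
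E_s(\Psi)\int\Gamma(x_1^N,\dots,x_s^N)\,d\nu^{\otimes s}\leq\int\Gamma(x_1^N,\dots,x_s^N,\Psi)\,d\nu^{\otimes s}.
\end{equation}
Now $\Gamma(y_1,\dots,y_s)$ is $s!$ times the trace of $\bigotimes_j\proj{y_j}$ against the antisymmetrizer, so it is linear in each $\proj{y_j}$. Both integrals thus depend on $\nu$ only through $T$, and we may evaluate them using the spectral decomposition of $T$. Let $\Psi_i$ be the components of $\ket{\Psi}$ in an orthonormal eigenbasis. Let $e_s$ be the $s$th elementary symmetric polynomial of the eigenvalues, and $e_s^{(i)}$ the same polynomial with $\lambda_i$ omitted. The two integrals are $s!\,e_s>0$ and $s!\sum_i|\Psi_i|^2e_s^{(i)}$, so
\begin{equation}\label{eq:esym}
E_s(\Psi)\leq\sum_i|\Psi_i|^2\,\frac{e_s^{(i)}}{e_s}.
\end{equation}

Let $j$ be the number of eigenvalues above $1$ and $\theta$ the sum of the others. Then $j+\theta=\delta(T)\leq s$, and $\theta>0$ because the rank exceeds $s$. Each monomial of $e_s^{(i)}$ contains at least $s-j$ eigenvalues that are at most $1$. Therefore
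\begin{equation}
(s-j)\,e_s^{(i)}\leq\theta\,e_{s-1}^{(i)}\leq(s-j)\,e_{s-1}^{(i)},
\end{equation}
with $s-j>0$. It follows that $e_s=e_s^{(i)}+\lambda_ie_{s-1}^{(i)}\geq(1+\lambda_i)\,e_s^{(i)}$. Inserting this in Eq.~(\ref{eq:esym}) gives $E_s(\Psi)\leq\braket{\Psi|(\one+T)^{-1}|\Psi}\leq c$.
\end{proof}

\section{Proof of Result~\ref{res:border} and Eq.~(\ref{eq:weak})}\label{ap:border}
Both statements follow by applying the lemmas one after the other.

\begin{proof}
By homogeneity we may take $\|\Psi\|=1$. Let $k=\lfloor N/(d+1)\rfloor\leq n$, so that $\Delta_N/\Delta_k\leq(d+1)^{d-1}$ by Eq.~(\ref{eq:ratio}). If $k=0$, then $\cS_N$ is spanned by $\Delta_N\leq(d+1)^{d-1}$ vectors $\ket{x^N}$, and there is nothing to prove.

For $k\geq1$, take the projector $Q$ of Lemma~\ref{lem:cut} for $\Psi$, and call its rank $r'$. Lemma~\ref{lem:division} gives
\begin{equation}
\proj{\Psi}\leq d\,[2\tau_r(\Psi)+\eta]\,(\one+T_\eta).
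\end{equation}
To bound $\delta(T_\eta)$, consider $G=\Pi_N[(\one-Q)^{\otimes(d+1)}\otimes\one]\Pi_N$, where the copies of $Q$ act on disjoint groups of $k$ parties. Then $0\leq G\leq\one$ and $\braket{x^N|G|x^N}=w^{d+1}$. By Eqs.~(\ref{eq:trace}) and~(\ref{eq:wbounds}), both $\tr(\one-G)$ and $\tr(GT_\eta)$ are at most $(d+1)\tr\hat Q\leq(d+1)^dr'$. Equation~(\ref{eq:effdim}) yields $\delta(T_\eta)\leq2(d+1)^dr'$ for every $\eta$. We apply Lemma~\ref{lem:sampling} and let $\eta\to0$ to find
\begin{equation}
E_s(\Psi)\leq2d\,\tau_r(\Psi)\qquad\text{for every positive integer }s\geq2(d+1)^dr' .
\end{equation}
With $r'\leq2^dr$ this is Eq.~(\ref{eq:weak}). For $r={\rm R}(\Psi)$ we have $\tau_r(\Psi)=0$ and $r'\leq2^{d-1}r$. Hence $E_{(2d+2)^dr}(\Psi)=0$, which is the upper bound in Eq.~(\ref{eq:border}).
\end{proof}

\section{Proof of Result~\ref{res:main}}\label{ap:main}
We have to show that $E_{C_dr}(\Psi)\leq\tau_r(\Psi)$. We apply Lemma~\ref{lem:division} to only a part $\ket{\Omega}$ of the state, and then eliminate the identity term from the resulting bound. All constant factors can then be absorbed into the separable operator, where they affect the rank and not the error.

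\begin{proof}
Let $\|\Psi\|=1$ and $k=\lfloor N/(2d+2)\rfloor$, so that $\Delta_N/\Delta_k\leq(2d+2)^{d-1}$. If $k=0$, then $\Delta_N\leq C_d$ and $E_{C_dr}(\Psi)=0$. So let $k\geq1$, and note that $(d+1)k\leq n\leq N-n$.

\textit{Step 1: Splitting the state.} Let $P$ attain the minimum in Eq.~(\ref{eq:tail}), and set
\begin{equation}
A=\hat P,\qquad\ket{\Omega}=A\ket{\Psi},\qquad\sigma=\braket{\Psi|A(\one-A)|\Psi}.
\end{equation}
Since $0\leq A\leq\one$, we have $\|\Omega\|\leq1$ and
\begin{equation}\label{eq:split}
\tau_r(\Psi)=\braket{\Psi|\one-A|\Psi}=\|(\one-A)\Psi\|^2+\sigma,
\qquad
\tau_r(\Omega)\leq\braket{\Psi|A^2(\one-A)|\Psi}\leq\sigma .
\end{equation}
Take the projector $Q$ of Lemma~\ref{lem:cut} for $\Omega$, and define $w$ and $T_\eta$ by Eq.~(\ref{eq:Teta}). Lemmas~\ref{lem:division} and~\ref{lem:lift} give
\begin{equation}\label{eq:omega1}
\proj{\Omega}\leq2d\,(\sigma+\eta)(\one+T_\eta),
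\qquad
(d+1)\tr\hat Q\leq(d+1)(2d+2)^{d-1}2^dr=\tfrac12(4d+4)^dr=:L .
\end{equation}

\textit{Step 2: Removing the identity.} Define
\begin{equation}
G=\Pi_N\big[(\one-P)\otimes(\one-Q)^{\otimes(d+1)}\otimes\one\big]\Pi_N ,
\end{equation}
where $P$ acts on the first $n$ parties and the copies of $Q$ act on disjoint groups of $k$ of the remaining ones. These projectors commute, so
\begin{equation}\label{eq:Gbounds}
0\leq G\leq\one-A,\qquad\one-G\leq\hat P+(d+1)\hat Q,\qquad\braket{x^N|G|x^N}\leq w^{d+1}.
\end{equation}
For $\ket{\Phi}\in\cS_N$, we estimate the two terms in $\braket{\Phi|\Omega}=\braket{\Phi|G|\Omega}+\braket{\Phi|\one-G|\Omega}$ separately.

Let $K$ be the inverse of $\one-A$ on its range, extended by zero on its kernel. The first relation in Eq.~(\ref{eq:Gbounds}) shows that $G$ vanishes on this kernel and that $\|K^{1/2}G^{1/2}\|\leq1$. The latter implies $GKG\leq G$. Consequently,
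\begin{equation}
GA=G\,(AK)^{1/2}\,[A(\one-A)]^{1/2},\qquad GAKG=GKG-G^2\leq G-G^2\leq\one-G .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:term1}
|\braket{\Phi|G|\Omega}|^2=|\braket{\Phi|GA|\Psi}|^2\leq\sigma\braket{\Phi|GAKG|\Phi}\leq\sigma\braket{\Phi|\one-G|\Phi}.
\end{equation}
For the second term, we evaluate Eq.~(\ref{eq:omega1}) on the vector $(\one-G)\ket{\Phi}$. Using $(\one-G)^2\leq\one-G$ and $(\one-G)T_\eta(\one-G)\leq2T_\eta+2GT_\eta G$, we find
\begin{equation}\label{eq:term2}
|\braket{\Phi|\one-G|\Omega}|^2\leq2d\,(\sigma+\eta)\braket{\Phi|(\one-G)+2T_\eta+2GT_\eta G|\Phi}.
\end{equation}
Equations~(\ref{eq:term1}) and~(\ref{eq:term2}), together with $(\sqrt a+\sqrt{2db})^2\leq(2d+1)(a+b)$, yield
\begin{equation}\label{eq:omega2}
\proj{\Omega}\leq(\sigma+\eta)(4d+2)\big[(\one-G)+T_\eta+GT_\eta G\big].
\end{equation}

\textit{Step 3: A separable upper bound.} By Eq.~(\ref{eq:Gbounds}) and Lemma~\ref{lem:lift}, we have $\one-G\leq S_1:=\check P+(d+1)\check Q$. Each of the numbers $n$, $N-n$ and $N-k$ is at least $\lfloor N/2\rfloor$, so Eq.~(\ref{eq:ratio}) gives
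\begin{equation}
\tr S_1\leq4^{d-1}r+2^{d-1}L\leq4^{d-1}L .
\end{equation}
Next, $G\ket{x^N}=\Pi_N\ket{a_x}\ket{b_x}$. Here $\ket{a_x}=(\one-P)\ket{x^n}$ has norm at most $1$, and $\ket{b_x}$ is a vector of the other $N-n$ parties with $\|b_x\|^2=w^{d+1}$. Using $\proj{b_x}\leq w^{d+1}\one$ and Eq.~(\ref{eq:wbounds}), we obtain
\begin{equation}
GT_\eta G\leq\hat Y,\qquad Y=\Delta_N\int\big(1-w^{d+1}\big)\proj{a_x}\,dx,\qquad\tr Y\leq L .
\end{equation}
Lemma~\ref{lem:lift} now gives $GT_\eta G\leq S_2:=\check Y$, with $\tr S_2\leq4^{d-1}L$. Thus Eq.~(\ref{eq:omega2}) implies
\begin{equation}\label{eq:omega3}
\proj{\Omega}\leq(\sigma+\eta)\,T,\qquad T=(4d+2)(S_1+T_\eta+S_2),
\end{equation}
and $T$ is separable. By Eqs.~(\ref{eq:Gbounds}) and~(\ref{eq:wbounds}) we have $\tr(GT_\eta)\leq L$. Equation~(\ref{eq:effdim}) and $d\geq2$ then give
\begin{equation}
\delta(T)\leq\tr S_1+(4d+2)(\tr S_1+L+\tr S_2)
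\leq\big[1+\tfrac94(4d+2)\big]4^{d-1}L\leq16d\cdot4^{d-1}L=C_d\,r .
\end{equation}

\textit{Step 4: Sampling.} We write $\ket{\Psi}=(\one-A)\ket{\Psi}+\ket{\Omega}$. By Eqs.~(\ref{eq:omega3}) and~(\ref{eq:split}) and the Cauchy--Schwarz inequality, every $\ket{\Phi}\in\cS_N$ satisfies
\begin{equation}
|\braket{\Phi|\Psi}|\leq\|(\one-A)\Psi\|\,\|\Phi\|+\sqrt{\sigma+\eta}\,\braket{\Phi|T|\Phi}^{1/2}
\leq\sqrt{\tau_r(\Psi)+\eta}\;\braket{\Phi|\one+T|\Phi}^{1/2}.
\end{equation}
In other words, $\proj{\Psi}\leq[\tau_r(\Psi)+\eta](\one+T)$. Lemma~\ref{lem:sampling} gives $E_{C_dr}(\Psi)\leq\tau_r(\Psi)+\eta$, and we let $\eta\to0$.
\end{proof}

\section{Proof of Result~\ref{res:necessary}}\label{ap:necessary}
We show that $\ket{\Psi_t}=\ket{D_{4r}^{r-1}}+t\ket{D_{4r}^{2r}}$ has the required property for small $t>0$. Normalization plays no role, since $E_r$ and $\tau_r$ scale in the same way.

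\begin{proof}
By Eq.~(\ref{eq:dicke}), a mapped vector is a matrix $M$ with indices $0,\dots,2r$. Split the indices into the blocks $\{0,\dots,r-1\}$ and $\{r,\dots,2r\}$. If the block $M_{11}$ is invertible, then $M$ has rank at most $r$ exactly when $M_{22}=M_{21}M_{11}^{-1}M_{12}$.

The matrix of $\ket{D_{4r}^{r-1}}$ has an invertible antidiagonal block $M_{11}$ and vanishes elsewhere. For any symmetric $\ket{\Phi}$, the entry $(r,r)$ equals $\mu\braket{D_{4r}^{2r}|\Phi}$, where $\mu^2=\binom{2r}{r}^2/\binom{4r}{2r}$. For $\ket{\Psi_t}$ this entry is $\mu t$, and it is the only nonzero entry of $M_{22}$. Replacing $M_{22}$ by $M_{21}M_{11}^{-1}M_{12}=O(t^2)$ produces a matrix of rank $r$. Hence $\tau_r(\Psi_t)\leq\mu^2t^2+O(t^3)$, where the implied constants depend only on $r$.

Now let $\ket{\Phi}$ be a superposition of $r$ symmetric product states with $\|\Phi-\Psi_t\|\leq t$. Its matrix has rank at most $r$ and lies within $2t$ of the matrix of $\ket{D_{4r}^{r-1}}$. Its block $M_{22}$ is therefore $O(t^2)$. This forces $\braket{D_{4r}^{2r}|\Phi}=O(t^2)$, and so $\|\Phi-\Psi_t\|\geq t-O(t^2)$. We conclude that $E_r(\Psi_t)\geq t^2-O(t^3)$.

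Finally, the standard bounds $4^j/(2\sqrt j)\leq\binom{2j}{j}\leq4^j/\sqrt{\pi j}$ give $\mu^{-2}\geq\pi\sqrt{r/8}>\sqrt r$. The claim follows for small $t$.
\end{proof}

\section{Proof of Result~\ref{res:bosons}}\label{ap:bosons}
We bring the bosonic problem into the form of Appendix~\ref{ap:main}, and then check the points where infinite dimension matters.

\begin{proof}
Let $\mathcal{F}$ be the Fock space of $m$ modes, and put $d=m+1$, $N=2d+2$, $n=d+1$ and $k=1$. Let $\ket{x}$ now denote the coherent state of amplitude $x\in\mathbb{C}^m$, and let $\cS_l\subset\mathcal{F}^{\otimes l}$ be the closed span of the vectors $\ket{x^l}=\ket{x}^{\otimes l}$. Its elements are permutation invariant, and $\cS_{l+l'}\subset\cS_l\otimes\cS_{l'}$. The assignment $\ket{x^l}\mapsto\ket{\sqrt l\,x}$ preserves inner products, so it identifies $\cS_l$ with $\mathcal{F}$. Under this identification, the inclusion $\cS_N\subset\cS_n\otimes\cS_n$ is the balanced beam splitter.

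The coherent state resolution of the identity gives Eq.~(\ref{eq:resolution}) with $dx=dV/\pi^m$ and $\Delta_l=l^{d-1}$. In particular, $\Delta_N/\Delta_k=(2d+2)^{d-1}$ and $\Delta_N/\Delta_l\leq2^{d-1}$ for $l\geq n$. These are the only instances of Eq.~(\ref{eq:ratio}) that we need. Lemmas~\ref{lem:lift} and~\ref{lem:cut} use nothing else about $\Delta_l$. Lemma~\ref{lem:sampling} holds with the same proof, since a separable operator is trace class and all the sums $e_s$ converge. The density of $T_\eta$ is integrable, because it is bounded by an $\eta$-dependent multiple of $\braket{x^k|Q|x^k}$ and $Q$ has finite rank.

In Lemma~\ref{lem:division} we take $\varphi=|z|^2$, $x=\bar z$, and $f_\Phi(z)=e^{l\varphi/2}\braket{x^l|\Phi}$. This identifies $\cS_l$ with the entire functions that are square integrable against $e^{-l\varphi}$~\cite{bargmann}. Since $dx$ is now a constant multiple of $dV$, we choose $\chi=[N-(d+1)k]\varphi$. The vectors $\ket{u_i}$ are the images of an orthonormal basis under $[\one-(1-\eta)Q]^{1/2}$. They form an infinite sequence, and $|g|^2=w_\eta e^{k\varphi}>0$ as before.

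Equation~(\ref{eq:skoda}) extends to this sequence by exhaustion. On the ball of radius $j\geq2$, Dini's theorem provides $p>m$ with $\sum_{i\leq p}|g_i|^2\geq(1-1/j)|g|^2$. Skoda's theorem on that ball, applied to $g_1,\dots,g_p$, gives a solution $h^{(j)}$ that obeys Eq.~(\ref{eq:skoda}) for the full $|g|$ with an extra factor $(1-1/j)^{-d-1}$. Extended by zero, the $h^{(j)}$ are bounded in the Hilbert space of $\ell^2$-valued functions with weight $|g|^{-2d}e^{-\chi}$. On each fixed ball, holomorphy and the equation $f=\sum_ig_ih_i$ are closed affine conditions. A weak limit point therefore satisfies Eq.~(\ref{eq:skoda}) on $\mathbb{C}^m$.

We thus obtain $h_i=f_{v_i}$ with $\ket{v_i}\in\cS_{N-k}$ and $\sum_i\|v_i\|^2\leq d\braket{\Phi|\one+T_\eta|\Phi}$. The series $\sum_i\ket{u_i}\ket{v_i}$ converges in norm, and the proof of Lemma~\ref{lem:division} ends as before.

In Appendix~\ref{ap:main}, the operator $A$ is trace class by Lemma~\ref{lem:lift}. Hence $\one-A$ has closed range and $K$ is bounded. The operator $\one-G$ is trace class by Eq.~(\ref{eq:Gbounds}). All four steps go through unchanged and give $E_{C_{m+1}r}(\psi)\leq\tau_r(\psi)\leq E_r(\psi)$, where $E_s$ now refers to superpositions of $s$ coherent states.

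For $s=\kappa_\varepsilon(\psi)$ we have $\tau_s\leq E_s\leq\varepsilon$, which is the lower bound in Eq.~(\ref{eq:bosons}). For $r={\rm R}_\varepsilon(\psi)+1$ we have $\tau_r<\varepsilon$, since $\tau_r$ decreases strictly until it vanishes. Then $E_{C_{m+1}r}<\varepsilon$, so some superposition of $C_{m+1}r$ coherent states has fidelity above $1-\varepsilon$. This is the upper bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{stockton} J. K. Stockton, J. M. Geremia, A. C. Doherty, and H. Mabuchi, Phys. Rev. A \textbf{67}, 022112 (2003).
\bibitem{toth} G. T\'oth and O. G\"uhne, Phys. Rev. Lett. \textbf{102}, 170503 (2009).
\bibitem{MI} C. Marconi and S. Imai, \textit{Entanglement in the symmetric subspace: mapping multipartite to bipartite states}, arXiv:2504.01578.
\bibitem{comas} G. Comas and M. Seiguer, Found. Comput. Math. \textbf{11}, 65 (2011).
\bibitem{IK} A. Iarrobino and V. Kanev, \textit{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721 (Springer, 1999).
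\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, J. Algebraic Geom. \textbf{23}, 63 (2014).
\bibitem{wei} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
\bibitem{hubener} R. H\"ubener, M. Kleinmann, T.-C. Wei, C. Gonz\'alez-Guill\'en, and O. G\"uhne, Phys. Rev. A \textbf{80}, 032324 (2009).
\bibitem{CC} F. Cottier and U. Chabaud, \textit{Lower bounds on coherent state rank}, arXiv:2604.00766.
\bibitem{florido} M. Florido-Llin\`as, \'A. M. Alhambra, R. Trivedi, N. Schuch, D. P\'erez-Garc\'ia, and J. I. Cirac, \textit{The product structure of MPS-under-permutations}, arXiv:2410.19541.
\bibitem{AAK} V. M. Adamjan, D. Z. Arov, and M. G. Krein, Math. USSR Sb. \textbf{15}, 31 (1971).
\bibitem{kapralov} M. Kapralov, H. Lawrence, M. Makarov, C. Musco, and K. Sheth, \textit{Toeplitz low-rank approximation with sublinear query complexity}, arXiv:2211.11328.
\bibitem{skoda} H. Skoda, \textit{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5}, 545 (1972).
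\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala, and G. Wang, Theory Comput. \textbf{2}, 225 (2006).
\bibitem{GS} V. Guruswami and A. K. Sinop, \textit{Optimal column-based low-rank matrix reconstruction}, in Proc. SODA (2012).
\bibitem{harrow} A. W. Harrow, \textit{The church of the symmetric subspace}, arXiv:1308.6595.
\bibitem{shitov} Y. Shitov, SIAM J. Appl. Algebra Geom. \textbf{2}, 428 (2018).
\bibitem{lovitz} B. Lovitz, \textit{A $27\times27\times27$ counterexample to Comon's conjecture}, arXiv:2609.28292.
\bibitem{BGL} J. Buczy\'nski, A. Ginensky, and J. M. Landsberg, J. London Math. Soc. \textbf{88}, 1 (2013).
\bibitem{MV} T. Ma\'ndziuk and E. Ventura, \textit{Symmetrization maps and minimal border rank Comon's conjecture}, Selecta Math. \textbf{32} (2026).
\bibitem{marshall} J. Marshall and N. Anand, Optica Quantum \textbf{1}, 78 (2023).
\bibitem{reardon} O. Reardon-Smith, \textit{Exponential lower bounds on ranks in fermionic and bosonic linear optics}, arXiv:2610.03699.
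\bibitem{vogel} W. Vogel and J. Sperling, Phys. Rev. A \textbf{89}, 052302 (2014).
\bibitem{JPR} S. Janson, J. Peetre, and R. Rochberg, \textit{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana \textbf{3}, 61 (1987).
\bibitem{BBC} A. Belhadji, R. Bardenet, and P. Chainais, \textit{Kernel interpolation with continuous volume sampling}, in Proc. ICML (2020).
\bibitem{DKM} M. Derezi\'nski, R. Khanna, and M. W. Mahoney, \textit{Improved guarantees and a multiple-descent curve for column subset selection and the Nystr\"om method}, in Proc. NeurIPS (2020).
\bibitem{bargmann} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).
\end{thebibliography}

\end{document}
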